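\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\renewcommand{\O}{\mathcal O}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Jh}{\widehat J}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{Div}
\newenvironment{st}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newenvironment{rk}[1]{\par\medskip\noindent\textbf{#1}\ }{\par\medskip}

\title{Determinantal Formulae of Frobenius--Stickelberger Type\\ for Pointed Curves over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

The formula of Frobenius and Stickelberger [FS] factors a determinant of elliptic functions into values of $\sigma$, and Kiepert's formula [K] is its confluent case. \^Onishi extended both to hyperelliptic curves [\^O1], and then to the smooth complex curve $y^3=x^4+\cdots$ [\^O2, Theorem 4.3]. For that curve each difference $u_i-u_j$ is replaced by two sums, formed with the automorphism of order three, and a Vandermonde determinant appears. The existence of such formulae for curves without automorphisms was left open there.

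Much is now known for smooth complex curves. The general trigonal curve of degree five is treated in [\^O3]. Formulae with differences are proved for $(n,s)$-curves by Nakayashiki and Yori [N1], [NY], and for telescopic curves by Ayano and Nakayashiki [AN]. Hesketh [H] allows one unrestricted argument. Nakayashiki [N2] describes the relevant derivatives on any compact Riemann surface, and Fay [F] gives the underlying identity in terms of the prime form. Shepherd-Barron [SB] has a version of Fay's identity for smooth curves in any characteristic. The constants in [NY] and [AN] are products of degrees of characters of symmetric groups, so those formulae degenerate modulo small primes.

In genus one, Eilbeck, England and \^Onishi [EE\^O, \S4] replace the automorphism by the conjugate points of a map to $\mathbf P^1$. They compute the cases $n=2,3$ for the map $y$, and they expect integer coefficients in general. We also recall lectures of \^Onishi announcing formulae with conjugate points for complex plane curves of higher genus.

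In this paper the base is \emph{any commutative ring}, the curve may be \emph{singular}, and the gap sequence at the point $\infty$ is \emph{arbitrary}. Let $1=\varphi_1,\ x=\varphi_2,\ \varphi_3,\dots$ be the functions with a pole only at $\infty$, in increasing order of the pole, and let $d$ be the degree of $x$. Let $u_j$ be the image of $P_j$ in the Jacobian, and let $u_j^{(1)},\dots,u_j^{(d-1)}$ be the images of the other points with the same value of $x$. We prove for every $n\ge1$ that
\begin{equation}\tag{0.1}
\begin{split}
&\frac{\sigma_{[n]}(u_1+\cdots+u_n)\prod_{i<j}\prod_{k=1}^{d-1}\sigma_\flat(u_i+u_j^{(k)})}
{\prod_{j=1}^n\Big(\sigma_\sharp(u_j)^{1+(d-1)(n-j)}\prod_{k=1}^{d-1}\sigma_\sharp(u_j^{(k)})^{j-1}\Big)}\\
&\qquad\qquad=(-1)^{(d-1)n(n-1)/2}\,\det\big(\varphi_j(P_i)\big)\,\det\big(x(P_i)^{j-1}\big)^{d-2}.
\end{split}
\end{equation}
Here $\sigma_{[n]}$, $\sigma_\sharp=\sigma_{[1]}$ and $\sigma_\flat=\sigma_{[2]}$ are explicit derivatives of $\sigma$. Theorem 4.3 contains (0.1), its analogue for every map to $\mathbf P^1$, and the version with differences. The constant is always an explicit sign. We deduce the integrality expected in [EE\^O], in every genus (Corollary 4.5), and we give formulae of Kiepert and Cantor type.

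Over a general ring, $\sigma$ is the canonical section of the theta bundle, and the left side of (0.1) is a function by the theorem of the cube. One would like $\sigma$ itself to be a power series. Theorem 6.3 decides when this is possible. Over an algebraically closed field of characteristic $p$, for a curve of genus $g$ and any one $n\ge g+2$, \emph{a formula of Frobenius--Stickelberger type with a power series $\sigma$ exists if and only if the normalization of the curve is ordinary}. This holds even if arbitrary factors in two points are allowed.

The tools are borrowed. The Schur function method of Section 3 is that of [NY] and [N2], which rests on Sato's tau function. Tau functions over other bases appear in [An] and [AMP]. The cubical structure of Section 2 is Deligne's [D], and we construct it directly in order to control signs. Power series theta functions of ordinary abelian varieties go back to Barsotti, Cristante [Cr], Breen [Br], Norman [No], and Mazur and Tate [MT]; see also [BG]. The role of ordinarity for the biextension of an abelian variety is likewise classical (cf.\ [Mu]). Theorem 6.3 adds singular curves, and shows that a single determinantal formula forces the cubical identity.

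\medskip\noindent\textbf{Conventions.}
Rings are commutative, and $S$ denotes an algebra over the base ring $R$. We put $N=n(n-1)/2$. For partitions we follow [Mac]. Thus $\mu'$ is the conjugate of $\mu$, the symbols $p_k$, $s_\mu$, $s_{\mu/\kappa}$ denote power sums and (skew) Schur functions, and $\chi^\kappa(\rho)$ is the value of a character of the symmetric group. A smooth curve in characteristic $p$ is \emph{ordinary} if Frobenius is bijective on $H^1(\O)$. This includes $\mathbf P^1$.

\medskip\noindent\textbf{Contents}\\
1. Preliminaries\\
2. The sigma function (Arbitrary base ring)\\
3. The sigma function (Derivatives on the strata)\\
4. Frobenius--Stickelberger-type formulae\\
5. Kiepert-type and Cantor-type formulae\\
6. The formulae as identities of power series

\section{Preliminaries}

Let $C$ be flat, projective and finitely presented over $R$, with geometric fibres integral curves of arithmetic genus $g\ge1$. Let $C^\circ$ be its smooth locus, $\infty\in C^\circ(R)$ a section, and $t$ a formal parameter along $\infty$. Put $C^\times=C^\circ\setminus\infty$ and $A=\Gamma(C\setminus\infty,\O)$. In order to write down the determinant we assume that $A$ has an $R$-basis
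\begin{equation}\tag{1.1}
\varphi_1=1,\qquad \varphi_j=t^{-\nu_j}(1+O(t)),\qquad 0=\nu_1<\nu_2<\cdots .
\end{equation}
Over a field this is no restriction. Put $x=\varphi_2$ and $d=\nu_2$.

We have $H^1(C,\O)=R((t))/(A+R[[t]])$. So the semigroup $\{\nu_j\}$ has $g$ gaps $w_1<\dots<w_g$, and $w_g\le 2g-1$. The numbers
\begin{equation}\tag{1.2}
\lambda_j=j+g-1-\nu_j
\end{equation}
form a partition $\lambda$ with $\lambda_1=g$. Its length $l$ satisfies $l\le g$ and $w_g=l+g-1$.

\begin{rk}{Example 1.3.}
Let $2\le d<q$ be coprime. The \emph{universal plane curve} is
\[
y^d=x^q+\sum_{ad+bq<dq}\mu_{ab}x^ay^b\qquad\text{over } R=\mathbf Z[\mu_{ab}],
\]
completed by one point $\infty$, with its singular fibres included. One takes $t=x^ay^b$ with $ad+bq=-1$, and the $\varphi_j$ are the monomials $x^ay^b$ with $a\ge0$, $0\le b<d$. For $(d,q)=(3,4)$ this is the general curve [\^O2, (1.1)], and $\lambda=(3,1,1)$.
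\end{rk}

There is a unique formal differential
\begin{equation}\tag{1.4}
\omega=t^{w_g-1}\eta(t)\,dt,\qquad \eta=1+\eta_1t+\cdots,\qquad \Res(\varphi_j\omega)=0\ \text{ for all } j .
\end{equation}
Indeed, the conditions for $j\le l$ are empty, and that for $j=l+r$ determines $\eta_r$. By duality $\omega$ is the expansion of a differential regular on $C^\circ$. For points $P_i$ of $C^\times$ we put
\begin{equation}\tag{1.5}
\Delta_n=\det\big(\varphi_j(P_i)\big)_{1\le i,j\le n}.
\end{equation}

Let $J=\mathrm{Pic}^0_{C/R}$. It is a smooth group scheme with geometrically connected fibres [BLR, 8.2, 9.3]. Let $\Jh$ be its formal group, and let $u(P)\in J$ be the class of $\O(P-\infty)$. We write $u_i=u(P_i)$. If $P_i$ is infinitesimally near $\infty$ and has parameter $t_i$, we also write $u(t_i)$.

\begin{st}{Lemma 1.6.}
Let $Y$ be smooth and finitely presented over $R$, with geometrically connected fibres, and let $o\in Y(R)$. A section of a line bundle on $Y$ which vanishes on the formal neighbourhood of $o$ is zero.
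\end{st}

\begin{proof}
The data descend to a noetherian subring of $R$. So does the hypothesis, because the infinitesimal neighbourhoods of $o$ are locally free over the base. By Krull's intersection theorem the section vanishes on an open neighbourhood of $o$. This open set contains the generic point of every fibre. By flatness it contains every associated point of $Y$.
\end{proof}

Let $\Gamma(S)$ be the multiplicative group of polynomials $\gamma=1+c_1t^{-1}+\dots+c_nt^{-n}$, with $n$ arbitrary and all $c_i\in S$ nilpotent. The equation $t^n\gamma=0$ defines a relative divisor $D$ of degree $n$ supported at $\infty$. We obtain a homomorphism
\begin{equation}\tag{1.7}
\pi:\Gamma\to\Jh,\qquad \gamma\mapsto L_\gamma=\O(D-n\infty).
\end{equation}
The sheaf $L_\gamma^{-1}$ equals $\O$ away from $\infty$ and is generated by $\gamma$ at $\infty$. With $[t_1]=1-t_1/t$ we have $\pi([t_1])=u(t_1)$.

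A function on $\Gamma$ is determined by its values on the products $[t_1]\cdots[t_n]$. In this way the functions on $\Gamma$ are the formal sums $\sum a_\mu s_\mu$ with $a_\mu\in R$. Inversion sends $s_{\mu/\kappa}$ to $(-1)^{|\mu/\kappa|}s_{\mu'/\kappa'}$.

Let $\partial_k$ be the invariant vector field on $\Gamma$ with tangent vector $1-\varepsilon t^{-k}$, where $\varepsilon^2=0$. We use the same symbol for its image on $J$. On $\Gamma$ it is $k\,\partial/\partial p_k$, the adjoint of multiplication by $p_k$. Hence for $\partial_\rho=\partial_{\rho_1}\partial_{\rho_2}\cdots$ we have
\begin{equation}\tag{1.8}
\partial_\rho s_\mu=\sum_{|\kappa|=|\rho|}\chi^\kappa(\rho)\,s_{\mu/\kappa},
\qquad \partial_k^{\,p}\equiv\partial_{pk}\pmod p\quad(p\text{ prime}).
\end{equation}
These are identities over $\mathbf Z$ [Mac, I.5, I.7].

The fields $\partial_{w_i}$ form a basis of $\mathrm{Lie}\,J=H^1(C,\O)$. Therefore $z\mapsto\pi(1-\sum z_it^{-w_i})$ identifies the ring of $\Jh$ with $R[[z]]=R[[z_1,\dots,z_g]]$. In particular $\pi$ has a section, as a map of formal schemes. By Lemma 1.6, an identity on $J^r$ may be checked on $\Gamma^r$.

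\section{The sigma function (Arbitrary base ring)}

Let $a\in J(S)$ be represented by $L$. The sheaf $L^{-1}((g-1)\infty)$ has Euler characteristic $0$. So its cohomology is computed, locally on $S$, by a map $K^0\to K^1$ of free modules of equal rank. Put
\begin{equation}\tag{2.1}
\M_a=\det K^1\otimes(\det K^0)^{-1},\qquad \sigma(a)=\det(K^0\to K^1)\in\M_a .
\end{equation}
These do not depend on the complex and commute with base change [KM]. Scalar automorphisms of $L$ act trivially on them. So they define a line bundle $\M$ on $J$ and a section $\sigma$. For a smooth curve over a field, the divisor of $\sigma$ is $-W^{[g-1]}$, where $W^{[g-1]}$ is the image of $C^{g-1}$. It equals $W^{[g-1]}$ when $w_g=2g-1$, as is the case for the curves of Example 1.3.

For $a=\pi(\gamma)$ and any $m\ge\max(g,\deg\gamma)$ we may use the complex
\begin{equation}\tag{2.2}
S\varphi_1\oplus\dots\oplus S\varphi_m\longrightarrow t^{1-g-m}S[[t]]\big/\gamma\,t^{1-g}S[[t]] .
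\end{equation}
The target has basis $t^{-g},\dots,t^{1-g-m}$. This gives a generator
\[
e(\gamma)=(t^{-g}\wedge\dots\wedge t^{1-g-m})\otimes(\varphi_1\wedge\dots\wedge\varphi_m)^{-1}
\]
of $\M_{\pi(\gamma)}$. It is independent of $m$, because $\varphi_{m+1}$ has leading term $t^{-g-m}$. We trivialize $\M_0$ by $e(1)$. Define a function $\tau$ on $\Gamma$ by $\sigma(\pi(\gamma))=\tau(\gamma)e(\gamma)$. For $n\ge0$ put
\begin{equation}\tag{2.3}
\tau_n=\frac{\det\big(t_i^{\,n+g-1}\varphi_j(t_i)\big)_{i,j\le n}}{\det\big(t_i^{\,n-j}\big)_{i,j\le n}}
=\frac{\Delta_n\,(t_1\cdots t_n)^g}{\prod_{i<j}(t_j^{-1}-t_i^{-1})}.
\end{equation}

\begin{st}{Lemma 2.4.}
Write $\tau=\sum\xi_\mu s_\mu$. Then $\xi_\mu=0$ unless $\mu\supseteq\lambda$. Moreover:
\begin{enumerate}
\item[\rm(1)] $\tau_n=\sum\xi_\mu\, s_{(\mu_1,\dots,\mu_n)}(t_1,\dots,t_n)$, summed over the $\mu$ with $\mu_i=\lambda_i$ for all $i>n$.
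\item[\rm(2)] For $\mu=(g+a,\lambda_2,\dots,\lambda_l,1^r)$ we have $\xi_\mu=(-1)^r\eta_r$ if $a=0$, and $\xi_\mu=0$ if $a>0$.
\end{enumerate}
\end{st}

\begin{proof}
Let $n\ge g$, and take $\gamma=[t_1]\cdots[t_n]$ and $m=n$ in (2.2). Multiplying by $t^{n+g-1}$ and evaluating at each $t_i$ gives $\tau(\gamma)=\tau_n$.

Let $c_{ij}$ be the coefficient of $t^{\mu_i-i+1-g}$ in $\varphi_j$. For every $n$, the Cauchy--Binet formula shows that the coefficient of $s_{(\mu_1,\dots,\mu_n)}$ in $\tau_n$ is $\det(c_{ij})_{i,j\le n}$. For large $n$ this determinant is $\xi_\mu$.

The series $\varphi_j$ begins with $t^{\lambda_j-j+1-g}$. If $\mu_k<\lambda_k$, then $c_{ij}=0$ for $j\le k\le i$, so the determinant vanishes for $n\ge k$. If $\mu_i=\lambda_i$, then $c_{ii}=1$ and $c_{ij}=0$ for $j<i$. These facts give the first assertion and (1).

In (2), if $a>0$ then the column of $\varphi_1=1$ is zero. Let $a=0$. Then $c_{ij}=0$ for $j\le l<i$, and the block $i,j\le l$ is unitriangular. So $\xi_\mu=\det(b_{sk})_{0\le s<r,\,1\le k\le r}$, where $b_{sk}$ is the coefficient of $t^{-w_g-s}$ in $\varphi_{l+k}$. By (1.4), $\sum_{s=0}^r b_{sk}\eta_s=0$ for $1\le k\le r$, with $\eta_0=1$. The matrix $(b_{sk})_{1\le s,k\le r}$ is unitriangular, so Cramer's rule gives $\eta_r=(-1)^r\xi_\mu$.
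\end{proof}

For an invertible function, a generator or a line bundle $F$ on a commutative group, put
\[
\delta^2F(a,b)=\frac{F(a+b)F(0)}{F(a)F(b)},\qquad
\delta^3F(a,b,c)=\frac{\delta^2F(a,b+c)}{\delta^2F(a,b)\,\delta^2F(a,c)} .
\]
Both expressions are symmetric. Put $\B=\delta^2\M$.

Let $D$ be a relative effective Cartier divisor of degree $n$ on $C_S$. Let $a$ be the class of $\O(D-n\infty)$, let $b$ be the class of $L$, and put $F=L^{-1}((n+g-1)\infty)$. The inclusions of $F(-D)$ and $F(-n\infty)$ in $F$ give
\begin{equation}\tag{2.5}
\M_{a+b}\otimes\M_b^{-1}\cong\det(F|_D)\otimes\det(F|_{n\infty})^{-1}.
\end{equation}
Dividing by the case $L=\O$, we obtain an expression by norms:
\begin{equation}\tag{2.6}
\B_{a,b}\cong\Nm_D(L^{-1})\otimes\Nm_{n\infty}(L^{-1})^{-1}.
\end{equation}
Sign conventions in (2.5) depend only on ranks, and they cancel in (2.6).

\begin{st}{Lemma-Definition 2.7.}
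There is a unique generator $\cc$ of $\delta^3\M$ on $J^3$ whose pull-back to $\Gamma^3$ is $\delta^3e$. We call it the {\rm cubical structure}, and regard it as an isomorphism $\B_{a,b}\otimes\B_{a,c}\cong\B_{a,b+c}$. For $a=u(P)$ and $D=P$, it corresponds under {\rm(2.6)} to the tensor product of line bundles.
\end{st}

\begin{proof}
Let $\deg\gamma\le n$, and let $D$ be the divisor $t^n\gamma=0$. Regard $\gamma'\in\Gamma$ as a local generator of $L_{\gamma'}^{-1}$. We claim that under (2.6)
\begin{equation}\tag{2.8}
\delta^2e(\gamma,\gamma')=\Nm_D(\gamma')\otimes\Nm_{n\infty}(\gamma')^{-1}.
\end{equation}
Use (2.2) for $\gamma\gamma'$ and for $\gamma'$, with the same large $m$. In both targets make the unitriangular change to the basis
\[
\gamma't^{-g},\dots,\gamma't^{1-g-n},\quad t^{-g-n},\dots,t^{1-g-m}.
\]
The first $n$ vectors are a basis of $F|_D$ in one case and of $F|_{n\infty}$ in the other. The remaining vectors are a basis of the common quotient $t^{1-g-m}S[[t]]/\gamma't^{1-g-n}S[[t]]$. So (2.5) sends $e(\gamma\gamma')/e(\gamma')$ to the quotient of the two exterior products of the first $n$ vectors. Division by the case $\gamma'=1$ gives (2.8).

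Let $\Div^n$ be the scheme of relative effective Cartier divisors of degree $n$. Norms are multiplicative, so (2.6) gives a generator $\cc_n$ of the pull-back of $\delta^3\M$ to $\Div^n\times J\times J$. The right side of (2.8) is multiplicative in $\gamma'$. Hence $\cc_n=\delta^3e$ at all triples $(\gamma,\gamma',\gamma'')$ with $\deg\gamma\le n$.

For $n\ge2g$ the map $\Div^n\to J$ is a projective bundle, since the fibres of $C$ are integral [BLR, 8.2]. So $\cc_n$ descends to $J^3$. The descended generators agree on $\Jh^3$, because our section of $\pi$ takes values of degree less than $2g$. By Lemma 1.6 they are all equal to one generator $\cc$. The same lemma gives uniqueness. Applied to $C^\circ\times J\times J$, it shows that $\cc$ pulls back to $\cc_1$.
\end{proof}

The generator $\cc$ is symmetric, satisfies the cocycle identity, and is tautological when an argument is $0$, because all this is true of $\delta^3e$. So $\B$ is a symmetric biextension, and we have identifications
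\begin{equation}\tag{2.9}
\M_{a_1+\dots+a_n}=\bigotimes_i\M_{a_i}\otimes\bigotimes_{i<j}\B_{a_i,a_j},\qquad
\B_{a,\sum m_kb_k}=\bigotimes_k\B_{a,b_k}^{\,m_k}\quad(m_k\in\mathbf Z).
\end{equation}
\emph{All products of values of $\sigma$ are read through {\rm(2.9)}.} These identifications respect the generators $e$ and $\delta^2e$. If $C$ is smooth, every unit on $J^3$ is constant, so $\cc$ is the usual isomorphism of the theorem of the cube.

\begin{rk}{Definition 2.10.}
Let $G\to J$ be a homomorphism from a formal or complex analytic group. A generator $s$ of the pull-back of $\M$ is \emph{cubical} if $s(0)=1$ and $\delta^3s=\cc$. We then call $\sigma/s$ a \emph{sigma function on $G$}.
\end{rk}

Division by $s$ turns (2.9) into multiplication of functions. So the formulae below hold for every sigma function, provided that the linear relations assumed among the arguments hold in $G$.

For smooth $C$ over $\mathbf C$, any theta function on $\mathbf C^g$ with the divisor of $\sigma$ has the form $\sigma/s$. Its factors of automorphy are exponentials of affine functions. Hence $\delta^3s$ is periodic, and so equals $\cc$. Thus the classical sigma function is, up to its normalizing constant, a sigma function in our sense.

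\section{The sigma function (Derivatives on the strata)}

Let $\kappa$ be a partition whose diagonal hooks have lengths $h_1,\dots,h_r$ and leg lengths $b_1,\dots,b_r$. Put
\[
D_\kappa=(-1)^{b_1+\dots+b_r}\,\partial_{h_1}\cdots\partial_{h_r},\qquad D_\emptyset=1 .
\]
The Murnaghan--Nakayama rule gives $\chi^\kappa(h_1,\dots,h_r)=(-1)^{b_1+\dots+b_r}$. Let $\mu^{[n,m]}$ be the partition left after deleting the first $n$ rows and the first $m$ columns of $\mu$.

\begin{st}{Lemma-Definition 3.1.}
Let $(n,m)$ be $(n,0)$, $(0,1)$ or $(1,1)$, and put $\kappa=\lambda^{[n,m]}$. Differentiate $\sigma$ in any local trivialization of $\M$, and pull back by
\[
(C^\circ)^{n+m}\to J,\qquad (P_i)\mapsto u_1+\dots+u_n-u_{n+1}-\dots-u_{n+m}.
\]
Then $\partial_\rho\sigma$ becomes zero for $|\rho|<|\kappa|$, and $D_\kappa\sigma$ becomes a well defined section $\sigma_{[n,m]}$ of the pull-back of $\M$. For $|\rho|=|\kappa|$, $\partial_\rho\sigma$ becomes $\chi^\kappa(\rho)\,\sigma_{[n,m]}$. The expansions at $\infty$ are
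\begin{equation}\tag{3.2}
\begin{aligned}
\sigma_{[n,0]}(u_1+\dots+u_n)&=\tau_n\cdot e([t_1]\cdots[t_n]),\\
\sigma_{[0,1]}(-u_1)&=(-t_1)^l\,\eta(t_1)\cdot e([t_1]^{-1}),\\
\sigma_{[1,1]}(u_1-u_2)&=(t_1-t_2)\,t_1^{\,g-1}(-t_2)^{l-1}\eta(t_2)\cdot e([t_1][t_2]^{-1}).
\end{aligned}
\end{equation}
We write $\sigma_{[n]}=\sigma_{[n,0]}$, $\sigma_\sharp=\sigma_{[1]}$ and $\sigma_\flat=\sigma_{[2]}$. The section $\sigma_\sharp$ vanishes nowhere on $C^\times$.
\end{st}

\begin{proof}
Let $\gamma$ be the argument of $e$ in (3.2). We claim that $s_{\mu/\alpha}(\gamma)=0$ unless $\alpha\supseteq\mu^{[n,m]}$, and that for $\alpha=\mu^{[n,m]}$ and $\mu\ne\emptyset$ its value in the three cases is
\[
s_{(\mu_1,\dots,\mu_n)}(t_1,\dots,t_n),\qquad (-t_1)^{\mu_1'},\qquad (t_1-t_2)\,t_1^{\,\mu_1-1}(-t_2)^{\mu_1'-1}.
\]

In the first case a tableau with entries at most $n$ has columns of length at most $n$, which means $\alpha_i\ge\mu_{n+i}$. If equality holds, the first $\mu_{n+1}$ columns have length $n$ and are forced. The other columns form an arbitrary tableau of shape $(\mu_i-\mu_{n+1})_{i\le n}$. This gives the stated value. The second case is the conjugate of the first with $n=1$.

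In the third case $s_{\mu/\alpha}(\gamma)$ is a sum over the decompositions of $\mu/\alpha$ into an inner horizontal strip and an outer vertical strip, whose boxes have weights $t_1$ and $-t_2$. A decomposition exists only if $\alpha_i\ge\mu_{i+1}-1$. For $\alpha=\mu^{[1,1]}$ the shape $\mu/\alpha$ is the rim of $\mu$. A box with a right neighbour in the rim has weight $t_1$, a box with an upper neighbour has weight $-t_2$, and the upper right end has either weight. This proves the claim.

Since $\mu\supseteq\lambda$ implies $\mu^{[n,m]}\supseteq\kappa$, formula (1.8) gives $\partial_\rho\tau(\gamma)=0$ for $|\rho|<|\kappa|$. For $|\rho|=|\kappa|$ only the $\mu$ with $\mu^{[n,m]}=\kappa$ contribute. By Lemma 2.4, $\partial_\rho\tau(\gamma)$ is then $\chi^\kappa(\rho)$ times the coefficient of $e$ in (3.2).

Now use induction on $|\rho|\le|\kappa|$. Suppose that all derivatives of smaller weight pull back to zero. By the Leibniz rule the pull-back of $\partial_\rho\sigma$ is then independent of the trivialization, and its expansion is $\partial_\rho\tau(\gamma)\,e(\gamma)$. Lemma 1.6 gives the assertions on $\partial_\rho\sigma$.

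Finally, (2.5) with $b=0$ and $D=P$ identifies the pull-back of $\M$ to $C^\circ$ with $\O(g\infty)$, and $e([t_1])$ with $\pm t_1^{-g}$. As $\tau_1=t_1^{\,g}$, the section $\sigma_\sharp$ corresponds to $\pm1$.
\end{proof}

For $n\ge l$ we have $\sigma_{[n]}=\sigma$. The case $n=0$ says $D_\lambda\sigma(0)=1$, which is the usual normalization of $\sigma$ by its leading term $s_\lambda$.

\section{Frobenius--Stickelberger-type formulae}

Let $P,Q$ be disjoint points of $C^\times$, and put $u=u(P)$, $v=u(Q)$. By (2.6),
\[
\B_{u,v}=\O(\infty-Q)|_P\otimes\big(\O(\infty-Q)|_\infty\big)^{-1}.
\]
Let $\beta(P,Q)$ be the generator $1|_P\otimes(t^{-1}|_\infty)^{-1}$. It takes the place of the reciprocal of the prime form.

\begin{st}{Proposition 4.1.}
For pairwise disjoint points of $C^\times$ we have
\begin{enumerate}
\item[\rm(1)] $\sigma_{[n]}(u_1+\dots+u_n)=(-1)^N\Delta_n\prod_i\sigma_\sharp(u_i)\prod_{i<j}\beta(P_i,P_j)$;
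\item[\rm(2)] $\sigma_\flat(u+v)=\big(x(P)-x(Q)\big)\,\sigma_\sharp(u)\,\sigma_\sharp(v)\,\beta(P,Q)$;
\item[\rm(3)] $\sigma_{[1,1]}(u-v)\,\beta(P,Q)=\sigma_\sharp(u)\,\sigma_{[0,1]}(-v)$.
\end{enumerate}
\end{st}

\begin{proof}
All terms are sections of line bundles on a power of $C^\circ$, with poles only along the diagonals and the divisors $P_i=\infty$. By Lemma 1.6 it suffices to compare expansions at $\infty$.

The sheaf $\O(\infty-P_2)$ has the local generator $[t_2]=1-t_2/t$. In terms of it, $1|_{P_1}$ has coefficient $(1-t_2/t_1)^{-1}$, and $t^{-1}|_\infty$ has coefficient $-t_2^{-1}$. So (2.8) gives
\[
\beta(P_1,P_2)=\frac{\delta^2e([t_1],[t_2])}{t_1^{-1}-t_2^{-1}} .
\]
Now (1) and (3) follow from (3.2) and (2.3). Assertion (2) is the case $n=2$ of (1).
\end{proof}

A relation $\sum m_ku(Q_k)=0$ in $J(S)$, with $Q_k\in C^\times(S)$ and $m_k\in\mathbf Z$, means that $\sum m_k(Q_k-\infty)$ is the divisor of a function $f$. We normalize $f$ to have leading coefficient $1$ at $\infty$, and call it the \emph{function of the relation}.

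\begin{st}{Lemma 4.2.}
In this situation $\prod_k\beta(P,Q_k)^{m_k}=f(P)^{-1}$ for every $P\in C^\times(S)$ disjoint from the $Q_k$.
\end{st}

\begin{proof}
Put $m=\sum m_k$ and $L=\O(\sum m_k(Q_k-\infty))$. By Lemma-Definition 2.7 the product is the element $1|_P\otimes(t^{-m}|_\infty)^{-1}$ of $L^{-1}|_P\otimes(L^{-1}|_\infty)^{-1}$. The function $f$ generates $L^{-1}$ globally. So the tautological generator of $\B_{u,0}$ is $f|_P\otimes(f|_\infty)^{-1}$. Since $f|_\infty=t^{-m}|_\infty$, the assertion follows.
\end{proof}

\begin{st}{Theorem 4.3 {\rm(Frobenius--Stickelberger-type formulae)}.}
Let $C$ be as in Section 1, over any ring $R$. Let $n\ge1$ and $P_1,\dots,P_n\in C^\times(S)$.
\begin{enumerate}
\item[\rm(1)] Suppose that the fibre of $x$ through $P_j$ is $P_j+P_j^{(1)}+\dots+P_j^{(d-1)}$ with $P_j^{(k)}\in C^\times(S)$. Then {\rm(0.1)} holds with $u_j^{(k)}=u(P_j^{(k)})$.
\item[\rm(2)] More generally, suppose given for each $j$ a relation $u_j+\sum_km_{jk}v_{jk}=0$, where $v_{jk}=u(Q_{jk})$, and let $f_j$ be its function. For $i<j$ assume that $P_i$ is disjoint from $P_j$ and the $Q_{jk}$, and that $x(P_i)-x(Q_{jk})$ is a unit if $m_{jk}<0$. Then
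\begin{multline*}
\frac{\sigma_{[n]}(u_1+\dots+u_n)}{\prod_i\sigma_\sharp(u_i)}
\prod_{i<j}\prod_k\left(\frac{\sigma_\flat(u_i+v_{jk})}{\sigma_\sharp(u_i)\,\sigma_\sharp(v_{jk})}\right)^{m_{jk}}\\
=(-1)^N\Delta_n\prod_{i<j}\frac{\prod_k\big(x(P_i)-x(Q_{jk})\big)^{m_{jk}}}{f_j(P_i)} .
\end{multline*}
\item[\rm(3)] With differences in place of sums,
\[
\sigma_{[n]}\Big(\sum_iu_i\Big)\prod_{i<j}\sigma_{[1,1]}(u_i-u_j)
=(-1)^N\Delta_n\prod_j\sigma_\sharp(u_j)^{n-j+1}\sigma_{[0,1]}(-u_j)^{j-1}.
\]
\end{enumerate}
\end{st}

\begin{proof}
(2) By Proposition 4.1(2) and Lemma 4.2, the factor belonging to a pair $i<j$ on the left is
\[
\prod_k\big(x(P_i)-x(Q_{jk})\big)^{m_{jk}}\beta(P_i,Q_{jk})^{m_{jk}}
=\frac{\prod_k\big(x(P_i)-x(Q_{jk})\big)^{m_{jk}}}{f_j(P_i)\,\beta(P_i,P_j)} .
\]
Multiplying by Proposition 4.1(1) cancels every $\beta$.

(1) Take $Q_{jk}=P_j^{(k)}$, $m_{jk}=1$ and $f_j=x-x(P_j)$. The right side of (2) becomes $(-1)^N\Delta_n\prod_{i<j}(x(P_i)-x(P_j))^{d-2}$. This proves (0.1) where the differences $x(P_i)-x(P_j)$ are units.

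It remains to treat the universal case. By (1.1), $A$ is free of rank $d$ over $R[x]$. Let $Y$ be the scheme of ordered fibres of $x$ contained in $C^\circ$. It is obtained by choosing a point of the fibre, subtracting it, and repeating. So $Y$ is finite and locally free over an open subset of $\mathbf A^1_R$. Hence the differences $x(P_i)-x(P_j)$ are not zero divisors on $Y^n$. Both sides of (0.1) are regular on $Y^n$, so they agree everywhere.

(3) Off the diagonals this follows from Proposition 4.1(1) and (3). It extends to $(C^\times)^n$ because the diagonals are Cartier divisors.
\end{proof}

\begin{rk}{Remarks 4.4.}
(a) Any map $f:C\to\mathbf P^1$, totally ramified at $\infty$ or not, gives relations as in (2), through the divisors of $f-f(P_j)$ when these lie in $C^\circ$. The map need not be Galois or separable.

(b) Take $(d,q)=(3,4)$ over $\mathbf C$, with the normalizations of [\^O2, 1.10, 1.15, 2.27]. The derivative denoted there by the index $3$ is our $\partial_1$. Here $\lambda^{[2,0]}=(1)$ and $\lambda^{[1,0]}=(1,1)$, so Lemma-Definition 3.1 gives $\sigma_\flat=\sigma_3$ and $\sigma_\sharp=\sigma_{33}$. If the curve is purely trigonal, then $u^{(k)}=[\zeta^k]u$ and $\sigma_{33}([\zeta]u)=\sigma_{33}(u)$, by [\^O2, 3.2, 3.3]. The denominator of (0.1) becomes $\prod_j\sigma_{33}(u_j)^{2n-1}$, and we recover [\^O2, Theorem 4.3] with its sign.

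(c) Replacing $D_\kappa$ by $\partial_1^{|\kappa|}$ multiplies $\sigma_{[n,m]}$ by the degree of $\chi^\kappa$. For smooth complex telescopic curves this turns (3) into the addition formula of [AN], and it accounts for the constants there.
\end{rk}

\begin{st}{Corollary 4.5.}
Let $C$ be the universal plane curve of Example 1.3. Let $f\in A$ be non-constant with leading coefficient $1$, and let $G(X,f)$ be the characteristic polynomial of $x$ on the free $R[f]$-module $A$. In Theorem 4.3(2) let the $Q_{jk}$ be the other points of the fibre of $f$ through $P_j$, with $m_{jk}=1$. Then the left side equals
\[
(-1)^N\Delta_n\prod_{i<j}\frac{G\big(x(P_i),f(P_j)\big)}{\big(x(P_i)-x(P_j)\big)\big(f(P_i)-f(P_j)\big)},
\]
and this is a polynomial in the $x(P_i)$, $y(P_i)$ with coefficients in $\mathbf Z[\mu_{ab}]$.
\end{st}

\begin{proof}
The formula follows from $G(X,f(P_j))=(X-x(P_j))\prod_k(X-x(Q_{jk}))$.

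Let $Y_0\subset\Spec A$ be the open set of points whose fibre under $f$ lies in $C^\circ$. As above, the scheme $Y$ of ordered fibres is finite and faithfully flat over $Y_0$. The left side is regular on $Y^n$, since $\sigma_\sharp$ does not vanish there. So the displayed rational function is regular on $Y_0^n$.

The complement of $Y_0$ is finite over a proper closed subset of $\Spec R$. Hence the complement of $Y_0^n$ has codimension at least $2$ in $\Spec A^{\otimes n}$. This scheme is a complete intersection, hence Cohen--Macaulay. So the function lies in $A^{\otimes n}$.
\end{proof}

For $(d,q)=(2,3)$ this evaluates the quotient of [EE\^O, \S4] for every $n$ and every map considered there, and proves that its coefficients are integral.

\section{Kiepert-type and Cantor-type formulae}

Let $\xi$ be an \'etale coordinate on an open subset of $C^\times$. Let $D_\xi^{(i)}$ be the Hasse derivatives, that is, the Taylor coefficients with respect to $\xi$. Put
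\[
W_n=\det\big(D_\xi^{(i-1)}\varphi_j\big)_{i,j\le n}\,(d\xi)^N .
\]
The determinant is the restriction of $\Delta_n/\prod_{i<j}(\xi(P_j)-\xi(P_i))$ to $P_1=\dots=P_n$. So $W_n$ does not depend on $\xi$. By (2.9) we have $\B_{u,u}=\B_{u,-u}^{-1}=\M_u\otimes\M_{-u}$, and hence $\M_{nu}=\M_u^{N+n}\otimes\M_{-u}^N$.

\begin{st}{Theorem 5.1 {\rm(Kiepert-type formula)}.}
Over any ring, for $n\ge1$ and $u=u(P)$ with $P\in C^\times$,
\[
\sigma_{[n]}(nu)\,(-\omega)^N=W_n\;\sigma_\sharp(u)^{N+n}\,\big((-1)^l\sigma_{[0,1]}(-u)\big)^N .
\]
\end{st}

\begin{proof}
By (2.3), $\tau_n(t,\dots,t)=t^{gn}(-t^2)^N\,W_n/(dt)^N$. Recall that $\omega=t^{l+g-2}\eta\,dt$. By (3.2), both sides have the expansion $W_n\,t^{gn}(t^{l+g}\eta)^N$ in the generators $e$. Apply Lemma 1.6.
\end{proof}

Let $y_0=1,y_1,\dots,y_{d-1}$ be the $\varphi_j$ of least pole order in the residue classes modulo $d$. After a unitriangular change of basis, which does not affect $W_n$, the $\varphi_j$ are the products $x^ay_b$.

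\begin{st}{Corollary 5.2 {\rm(Cantor-type formula)}.}
Suppose that $r$ of $\varphi_1,\dots,\varphi_n$ are powers of $x$. Where $x$ is \'etale, Theorem 5.1 holds with
\[
W_n=\pm\det\big(D_x^{(i-a)}y_b\big)\,(dx)^N .
\]
The rows are indexed by $r\le i<n$, and the columns by the $x^ay_b$ with $b\ne0$ among $\varphi_1,\dots,\varphi_n$. Derivatives of negative order are zero. The sign is that of the shuffle which moves the powers of $x$ to the front.
\end{st}

\begin{proof}
At a point $P$, replace $x^ay_b$ by $(x-x(P))^ay_b$. This change is unitriangular. The $i$-th Taylor coefficient of the new function at $P$ is $D_x^{(i-a)}y_b$. So the columns with $b=0$ are the first $r$ unit vectors.
\end{proof}

\begin{rk}{Remark 5.3.}
For $d=2$ this is a determinant of the kind introduced by Cantor [Ca]; compare Matsutani's appendix to [\^O1].

On the universal plane curve, $\omega$ has no zero on $C^\times$. So $\psi_n=W_n/(-\omega)^N$ lies in $A$, by the codimension argument of Corollary 4.5. On a smooth complex fibre, $\lambda=\lambda'$ and the classical $\sigma$ is even or odd. Lemma-Definition 3.1 then gives $(-1)^l\sigma_{[0,1]}(-u)=\sigma_\sharp(u)$. Thus $\sigma_{[n]}(nu)/\sigma_\sharp(u)^{n^2}=\psi_n$ is a polynomial over $\mathbf Z[\mu_{ab}]$. For $y^3=x^4+\cdots$, replacing Hasse derivatives by ordinary ones gives [\^O2, Corollary 5.2], with the factor $(-1)^N/(1!\,2!\cdots(n-1)!)$, which is missing there.
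\end{rk}

\section{The formulae as identities of power series}

A sigma function on $\Jh$ is an element of $R[[z]]$. When one exists, the formulae above are identities of power series. We first collect the cases of existence. Part (1) follows the idea of \^Onishi's proof of Hurwitz integrality for plane curves [\^O4], extended to telescopic curves in [Ay]. Part (2) is the argument of [Br] and [MT].

\begin{st}{Proposition 6.1.}
A sigma function on $\Jh$ exists in the following cases.
\begin{enumerate}
\item[\rm(1)] Over $R\otimes\mathbf Q$, if $R$ is torsion free. It can be chosen so that all its derivatives $\partial_{w_{i_1}}\cdots\partial_{w_{i_r}}$ at $0$ lie in $R$.
\item[\rm(2)] Over the $p$-adic completion of a tower of finite \'etale covers of $R$, if $R$ is $p$-adically complete and the matrix of Frobenius on $H^1(C,\O)/p$ is invertible.
\item[\rm(3)] Over $R$, if $R$ is an algebraically closed field of characteristic $p$ and the normalization $\widetilde C$ is ordinary.
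\end{enumerate}
\end{st}

\begin{proof}
(1) The subgroup $\{\exp(-\sum_iT_it^{-w_i})\}$ of $\Gamma$ maps isomorphically onto $\Jh$. The restriction of $e$ to it is cubical, so the restriction of $\tau$ is a sigma function. Its derivatives at $0$ are $\sum_{|\mu|=|\rho|}\xi_\mu\chi^\mu(\rho)\in R$.

For (2) and (3), suppose that $\B$ has a symmetric bimultiplicative generator $b$ on $\Jh\times\Jh$. Multiplication by $b$ makes the generators of $\M$ a commutative extension of $\Jh$ by $\mathbf G_m$. A splitting $s$ of this extension satisfies $\delta^2s=b$, so it is cubical. We use the standard fact that the splittings of a commutative extension of a finite locally free group by $\mathbf G_m$ form a torsor under its Cartier dual.

(2) Work modulo a power of $p$; the constructions are compatible as the power varies. The hypothesis says that the Verschiebung of $\Jh$ modulo $p$ is an isomorphism. So $\Jh$ is the union of the finite locally free groups $G_r=\Jh[p^r]$, and their duals are \'etale.

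A point $a\in\Jh(S)$ vanishes modulo a nilpotent ideal. Modulo that ideal, the extension $\B_{a,\cdot}$ of $G_r$ has a tautological splitting. Since the torsor of splittings is \'etale, it lifts uniquely. This defines $b(a,\cdot)$. By uniqueness $b$ is multiplicative in $a$. Its transpose then has the defining properties of $b$, so $b$ is symmetric. The splittings of the resulting extension over the $G_r$ form the required tower of finite \'etale covers.

(3) The constructions of Section 2 apply to $\widetilde C$, also in genus $0$; we mark them with a tilde. On $\Gamma\times\Gamma$, identify the pull-backs of $\B$ and $\widetilde\B$ by $\delta^2e\mapsto\delta^2\tilde e$. By (2.8) this is the evident identification of the right sides of (2.6) for the two curves, which coincide near $\infty$. So it depends on $\gamma'$ only through $\pi(\gamma')$. By symmetry it depends on $\gamma$ only through $\pi(\gamma)$. Hence on $\Jh\times\Jh$ the symmetric biextension $\B$ is the pull-back of $\widetilde\B$.

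We take for $b$ the pull-back of the generator constructed in (2) for $\widetilde C$. The group $\Jh$ is the union of its Frobenius kernels. Over each of them the extension has a finite non-empty set of splittings. The inverse limit of these sets is non-empty.
\end{proof}

From now on $R=k$ is an algebraically closed field.

\begin{st}{Lemma 6.2.}
For $m\ge g$, the substitution $k[[z]]\to k[[t_1,\dots,t_m]]$ given by $u(t_1)+\dots+u(t_m)$ is injective.
\end{st}

\begin{proof}
We may take $m=g$. The tangent vector of $t_1\mapsto u(t_1)$ is $\sum_jt_1^{\,j-1}\partial_j$. Since the $\partial_j$ span $\mathrm{Lie}\,J$, its $g$ coordinates are linearly independent power series. So the Jacobian determinant of the substitution is not zero. By the chain rule the kernel $I$ is stable under all $\partial/\partial z_i$.

Let $F\ne0$ have least order in $I$; this order is positive. In characteristic $0$ some derivative of $F$ has smaller order. In characteristic $p$ write $F=\sum z^\alpha F_\alpha^{\,p}$ with $0\le\alpha_i<p$. Differentiation shows that each $F_\alpha^{\,p}$ lies in $I$. Since $I$ is prime, each $F_\alpha$ lies in $I$, and one of them has smaller order than $F$. Both cases are contradictory.
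\end{proof}

\begin{st}{Theorem 6.3.}
Let $C$ be an integral projective curve of arithmetic genus $g\ge1$ over $k$, with a smooth point $\infty$. Fix $n\ge g+2$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The characteristic of $k$ is $0$, or the normalization of $C$ is ordinary.
\item[\rm(b)] There is a sigma function on $\Jh$.
\item[\rm(c)] There are non-zero $\Sigma\in\Frac k[[z]]$ and $b_{ij}\in\Frac k[[t_i,t_j]]$ such that
\[
\Sigma\big(u(t_1)+\dots+u(t_n)\big)=\det\big(\varphi_j(t_i)\big)\prod_{i<j}b_{ij}(t_i,t_j).
\]
\end{enumerate}
The $\Sigma$ occurring in {\rm(c)} are exactly the non-zero constant multiples of sigma functions.
\end{st}

\begin{proof}
Proposition 6.1 gives (a)$\Rightarrow$(b). By Proposition 4.1(1), every non-zero multiple of a sigma function satisfies (c).

\smallskip
\emph{(c)$\Rightarrow$(b).} Choose a generator $s$ of $\M$ on $\Jh$ with $s(0)=1$. Write
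\[
e=U\cdot\pi^*s,\qquad \cc=c\cdot\delta^3s,\qquad \Sigma=h\cdot\sigma/s .
\]
Here $U$ is a unit on $\Gamma$, $c$ is a unit on $\Jh^3$, and $\delta^3U=\pi^*c$. We have $\pi^*(\sigma/s)=\tau U$. So (c) and (2.3) show that
\begin{equation}\tag{6.4}
h(u_1+\dots+u_n)\,U([t_1]\cdots[t_n])\ \text{ is a product of factors in two variables each.}
\end{equation}
Take new variables $t_1',t_2'$, with images $u_1',u_2'$ in $\Jh$, and put
\[
\Box F=\frac{F(t_1,t_2)\,F(t_1',t_2')}{F(t_1',t_2)\,F(t_1,t_2')} .
\]
This operation removes every factor which does not involve both $t_1$ and $t_2$. Let $\gamma=[t_3]\cdots[t_n]$ and $w=\pi(\gamma)$. From $\delta^3U=\pi^*c$ we get
\[
\Box\,U(\gamma[t_1][t_2])=\Box\,c(w,u_1,u_2)\cdot\Box\,U([t_1][t_2]).
\]
Hence (6.4) gives
\begin{equation}\tag{6.5}
\Box\,h(w+u_1+u_2)\cdot\Box\,c(w,u_1,u_2)=H,\qquad H\in\Frac k[[t_1,t_1',t_2,t_2']] .
\end{equation}
Since $n-2\ge g$, Lemma 6.2 shows that (6.5) holds with $w$ the universal point of $\Jh$. It is then an identity in the fraction field of the factorial ring $k[[z,t_1,t_1',t_2,t_2']]$.

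We show that $h$ is a unit. Otherwise some prime element $\mathfrak p$ of $k[[z]]$ occurs in $h$, and the prime $\mathfrak p(w+u_1+u_2)$ occurs in $h(w+u_1+u_2)$. It does not occur in $H$, because the prime factors of $H$ vanish when the four parameters are $0$, while $\mathfrak p(w)\ne0$. So it is associated to one of
\[
\mathfrak q(w+u_1'+u_2),\qquad \mathfrak q(w+u_1+u_2'),\qquad \mathfrak q(w+u_1'+u_2'),
\]
for a prime $\mathfrak q$ of $k[[z]]$. Setting the four parameters to $0$ shows that $\mathfrak q$ is associated to $\mathfrak p$. One of $t_1,t_2$, say $t_1$, is absent from the argument of $\mathfrak q$. Setting the other three parameters to $0$ shows that $\mathfrak p(w+u(t_1))$ is a unit times $\mathfrak p(w)$. Iterate this $g$ times and put $w=0$. We get $\mathfrak p(u(t_1)+\dots+u(t_g))=0$, contrary to Lemma 6.2.

Scale $\Sigma$ so that $h(0)=1$, and replace $s$ by $s/h$. Now $h=1$ and $\Sigma=\sigma/s$. By (6.5), $\Box\,c(w,u_1,u_2)$ does not depend on $w$. It equals $1$, because $c=1$ when an argument is $0$. Putting $t_1'=t_2'=0$ gives $c(w,u_1,u_2)=1$.

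Write $(\nabla_\alpha F)(\gamma)=F(\alpha\gamma)/F(\gamma)$. We have shown that $\nabla_{[t_1]}\nabla_{[t_2]}U$ does not depend on $\gamma$. If $\alpha,\alpha'$ are products of elements $[t_i]$, then $\nabla_\alpha\nabla_{\alpha'}U$ is a product of translates of such functions. So it does not depend on $\gamma$ either. This says $\delta^3U=1$. Hence $c=1$, and $\Sigma$ is a sigma function.

\smallskip
\emph{(b)$\Rightarrow$(a).} Let $k$ have characteristic $p$, and let $s$ be cubical. Then $B=\delta^2e/\pi^*\delta^2s$ is a bimultiplicative function on $\Gamma\times\Gamma$. Define a linear map $Z:t^{-1}k[t^{-1}]\to t\,k[[t]]$ by
\[
B([t_1],1-\varepsilon y)=1+\varepsilon\,Z(y)(t_1)\qquad(\varepsilon^2=0).
\]
The character $B([t_1],\cdot)$ of $\Gamma$ is an eigenfunction of $\partial_j$ with eigenvalue $Z(t^{-j})(t_1)$. Since $\partial_j^{\,p}=\partial_{pj}$, we obtain
\begin{equation}\tag{6.6}
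Z(y^p)=Z(y)^p .
\end{equation}

Let $a\in A$, and write $a=a_-+a_0+a_+$ according to negative, zero and positive powers of $t$. Put $\gamma=1-\varepsilon a_-$. Then $1-\varepsilon a=\gamma\,(1-\varepsilon a_0-\varepsilon a_+)$ generates $L_\gamma^{-1}$ globally, so $\pi(\gamma)=0$. Let $P$ be the point with parameter $t_1$. Under (2.6), the element $\delta^2s(u(P),0)$ is $(1-\varepsilon a)|_P\otimes((1-\varepsilon a)|_\infty)^{-1}$. By (2.8), $\delta^2e([t_1],\gamma)$ is $\gamma|_P\otimes(\gamma|_\infty)^{-1}$. Hence $B([t_1],\gamma)=1+\varepsilon a_+(t_1)$, that is,
\begin{equation}\tag{6.7}
Z(a_-)=a_+ .
\end{equation}

Let $V=k+\{y+Z(y):y\in t^{-1}k[t^{-1}]\}\subset k((t))$. By (6.6) and (6.7), $V$ is stable under $p$-th powers and contains $A$. The natural map $V/A\to H^1(C,\O)$ is bijective. Let $\widetilde A$ be the normalization of $A$. We obtain a surjection compatible with Frobenius,
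\[
V/A\longrightarrow H^1(\widetilde C,\O)=k((t))/(\widetilde A+k[[t]]) .
\]

Suppose that $v\in V$ and $v^{p^r}\in A$. An element of $k(C)$ which is a $p$-th power in $k((t))$ has differential zero, so it is a $p$-th power in $k(C)$. Hence $v\in k(C)$. As $v$ is integral over $A$, it lies in $\widetilde A$.

The finite-dimensional space $V/A$ is the direct sum of a part on which Frobenius is nilpotent and a part on which it is bijective. We have just seen that the first part maps to zero. So Frobenius is surjective on $H^1(\widetilde C,\O)$, and $\widetilde C$ is ordinary.
\end{proof}

\begin{rk}{Remarks 6.8.}
(a) Consider a smooth curve $y^3=x^4+\cdots$ in characteristic $p\equiv2\pmod3$. The automorphism of order three has eigenspaces of dimensions $2$ and $1$ on $H^1(C,\O)$, and Frobenius maps each into the other. So the curve is never ordinary. For $n\ge5$ the formula of [\^O2] therefore has no analogue with a power series $\sigma$ on $\Jh$ in these characteristics, although it holds for the section $\sigma$ by Theorem 4.3.

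(b) A lower bound on $n$ is needed in Theorem 6.3. For $g=1$ and $n=2$, condition (c) is empty. If the gaps are $1,\dots,g$ and $2\le n\le g$, then the coordinates $z_i$ of $u(t_1)+\dots+u(t_n)$ are, up to sign, the elementary symmetric functions. So $\tau_n$ is a power series in $z$, and (c) always holds. Thus $g+2$ is sharp for $g=1$, and for $g\ge2$ it cannot be lowered to $g$. We have not decided the case $n=g+1$, $g\ge2$.
\end{rk}

\end{document}
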